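\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{\bf On shock profiles and subshocks of conservation laws with a nonlocal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traveling waves of $\partial_tu+\partial_xf(u)=\cL u$, where $\cL$ is a convolution operator or, more generally, a pure jump L\'evy generator. Their profiles may contain jumps, called subshocks. For the Burgers flux and the exponential kernel of radiating gas dynamics, a subshock is known to be present exactly when the amplitude exceeds $\sqrt2$. We prove that a critical amplitude $\Delta^*$ exists for every even kernel $K$ which is nonincreasing on $(0,\infty)$ and has a finite first absolute moment $m$. It satisfies $m\le\Delta^*<2m$, the constant $2$ is optimal, and $\Delta^*$ is given by two variational formulas. For bounded kernels we also obtain an exact criterion for continuity. For any $C^1$ flux and any two-sided non-lattice L\'evy measure with a finite first moment at infinity, we show that a profile exists if and only if the strict Oleinik condition holds, that it is unique up to shifts, and that it attracts its integrable perturbations with values between the end states. The threshold results rely on a comparison principle on the half-line which needs no boundary condition at the origin.
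\end{abstract}

\section{Introduction}

This paper deals with the solutions $u(t,x)=\phi(x-st)$, $\phi(\pm\infty)=u_\pm$, of the equation
\begin{equation}\label{eq}
\partial_tu+\partial_xf(u)=\cL u,\qquad \cL u(x):=\int_\R\big(u(x-y)-u(x)+yu'(x)\big)\,\nu(dy),
\end{equation}
where $f\in C^1(\R)$ and $\nu$ is a nonnegative measure on $\R\setminus\{0\}$. The main example is the nonlocal Burgers equation
\begin{equation}\label{burgers}
\partial_tu+u\,\partial_xu=K*u-\lambda u,\qquad\lambda:=\int_\R K,
\end{equation}
with an even integrable kernel $K\ge0$. The function $\phi$ is called a shock profile and $\Delta:=|u_--u_+|$ is its amplitude. Unlike a viscous profile, $\phi$ can be discontinuous. We want to know when it exists, whether it is unique and stable, and above all for which amplitudes it contains a jump, that is, a subshock.

\subsection{Some known results on nonlocal shock profiles}

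With $K(y)=\frac12e^{-|y|}$, equation \eqref{burgers} is Hamer's model of a radiating gas \cite{Ha}, and also Rosenau's regularization of the Chapman--Enskog expansion \cite{Ro}. This case is well understood. Schochet and Tadmor \cite{ST} constructed continuous profiles for weak shocks. Kawashima and Nishibata \cite{KN} constructed a unique profile for each amplitude, and found that a subshock is present exactly when $\Delta>\sqrt2$. Lattanzio, Mascia and Serre \cite{LMS} treated more general fluxes, and Serre \cite{S03,S04} proved $L^1$ stability. These constructions use the fact that $K$ is the Green function of $1-\partial_x^2$, which reduces the profile equation to a system in the plane.

No such reduction is available for a general kernel. Answering a question of Serre, Chmaj \cite{C07} proved that \eqref{burgers} still has profiles, and that they are discontinuous for large amplitudes. For the Cauchy problem, Liu and Tadmor \cite{LT} gave sufficient conditions for global smoothness and for breakdown. To our knowledge, the existence of a critical amplitude separating continuous from discontinuous profiles was known only for the exponential kernel.

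For operators of fractional type, profiles were obtained by Achleitner, Hittmeir and Schmeiser \cite{AHS} for a one-sided derivative and a convex flux. Chmaj \cite{C18} obtained them for the Burgers flux and $-(-\partial_x^2)^{\alpha/2}$ with $1<\alpha<2$. Achleitner and Ueda \cite{AU} proved the local stability of monotone profiles for Riesz--Feller operators and convex fluxes, assuming that they exist.

\subsection{Assumptions and main results}

Throughout the paper we assume that
\begin{gather}
\int_\R\min(|y|,y^2)\,\nu(dy)<\infty,\tag{A1}\label{A1}\\
\nu\text{ charges both half-lines and is not concentrated on a lattice }h\mathbb{Z}.\tag{A2}\label{A2}
\end{gather}
We set $m_\pm:=\int_{\pm y>0}|y|\,\nu(dy)\in(0,\infty]$ and $m:=m_++m_-$.

Solutions are understood in the entropy sense of \cite{Al,CJ}. For $r>0$, write $\cL=\cL_r+\beta_r\partial_x+\cJ_r$, where $\cL_r$ is the part of the integral in \eqref{eq} over $\{|y|\le r\}$, and
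$$\beta_r:=\int_{|y|>r}y\,\nu(dy),\qquad\cJ_ru(x):=\int_{|y|>r}\big(u(x-y)-u(x)\big)\,\nu(dy).$$
Let $q(u,k):=\sgn(u-k)(f(u)-f(k))$, with $\sgn0=0$. A bounded function $u\in C([0,\infty);L^1_{loc}(\R))$ is an \emph{entropy solution} if, for all $k\in\R$ and $r>0$,
\begin{equation}\label{ent}
\partial_t|u-k|+\partial_xq(u,k)\le(\cL_r+\beta_r\partial_x)|u-k|+\sgn(u-k)\,\cJ_ru
\end{equation}
in the sense of distributions in $(0,\infty)\times\R$. Taking $|k|$ large shows that $u$ is then a weak solution. A \emph{profile} is a bounded measurable function $\phi$, with limits $u_\pm$ at $\pm\infty$, such that $\phi(x-s't)$ is an entropy solution for some $s'\in\R$. Up to changing $x$ into $-x$, we take $u_->u_+$, and we define
$$s:=\frac{f(u_-)-f(u_+)}{\Delta},\qquad G(k):=f(u_+)+s(k-u_+)-f(k).$$

The first result holds without any symmetry of $\nu$ or convexity of $f$.

\begin{theorem}\label{th1}
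Assume \eqref{A1}--\eqref{A2}. A profile exists if and only if
\begin{equation}\label{ol}
G>0\ \text{ in }(u_+,u_-).
\end{equation}
In that case the profile $\phi$ is unique up to shifts, it is strictly decreasing, and its speed is $s$. Moreover, if $u$ is an entropy solution whose initial datum satisfies $u_+\le u_0\le u_-$ and $u_0-\phi\in L^1(\R)$, then
$$\|u(t,\cdot)-\phi(\cdot-st+\xi_0)\|_{L^1(\R)}\to0\ \text{ as }t\to\infty,\qquad\text{where }\int_\R\big(u_0-\phi(\cdot+\xi_0)\big)=0.$$
\end{theorem}

The second result gives conditions for the absence or the presence of subshocks in the same generality.

\begin{theorem}\label{th2}
Assume \eqref{A1}--\eqref{A2} and \eqref{ol}, and let $\phi$ be the profile.
\begin{itemize}
\item[(i)] If $m=\infty$, then $\phi$ is continuous.
\item[(ii)] If $m<\infty$ and $G(k)>m_+(u_--k)+m_-(k-u_+)$ for some $k\in(u_+,u_-)$, then $\phi$ has a subshock.
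\item[(iii)] Assume that $f'$ is $\gamma$-Lipschitz on $[u_+,u_-]$, and that $\nu\ge K_0(y)\,dy$ with $0\le K_0\in L^1\cap L^\infty$ and $\lambda_0:=\int K_0>0$. If $4\gamma\Delta\|K_0\|_\infty\le\lambda_0^2$, then $\phi$ is Lipschitz continuous with constant $\lambda_0/(2\gamma)$.
\end{itemize}
\end{theorem}

For $f(u)=u^2/2$, part (ii) applies when $\Delta>4m$, and extends the criterion of \cite{C07}. For this flux, subshocks thus occur at some amplitude if and only if $m<\infty$. By (iii), weak shocks of a $C^2$ flux have no subshock as soon as $\nu$ is not singular.

Our main result closes the gap between (ii) and (iii) under the assumption
\begin{equation}
f(u)=\frac{u^2}2,\quad\nu=K(y)\,dy,\quad K\text{ even and nonincreasing on }(0,\infty),\quad0<m<\infty.\tag{A3}\label{A3}
\end{equation}
The kernel need not be integrable at the origin. Note that \eqref{A3} implies \eqref{A1}, \eqref{A2} and \eqref{ol}. Let $\cZ$ be the set of bounded, odd, nondecreasing functions on $\R$ which are locally absolutely continuous in $(0,\infty)$.

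\begin{theorem}\label{th3}
Assume \eqref{A3}. The profile has at most one jump, whose size $j(\Delta)\ge0$ depends only on $K$ and $\Delta$. There is a number $\Delta^*$ such that
$$\text{the profile is continuous}\iff\Delta\le\Delta^*,\qquad\text{and}\qquad m\le\Delta^*<2m.$$
The constant $2$ cannot be lowered. The function $j$ is continuous, $j(\Delta)/\Delta$ is nondecreasing, $\Delta-j(\Delta)<2m$, and $\Delta-j(\Delta)\to2m$ as $\Delta\to\infty$. Lastly,
\begin{equation}\label{minmax}
\begin{aligned}
\Delta^*&=\max\big\{2z(\infty)\ |\ z\in\cZ,\ z(0^+)=0,\ zz'+\cL z\le0\text{ a.e. in }(0,\infty)\big\}\\
&=\inf\big\{2z(\infty)\ |\ z\in\cZ,\ z(0^+)>0,\ zz'+\cL z\ge0\text{ a.e. in }(0,\infty)\big\}.
\end{aligned}
\end{equation}
\end{theorem}

The formulas \eqref{minmax} are analogous to the Hadeler--Rothe formula for the minimal speed of reaction-diffusion fronts \cite{HR}. For bounded kernels, the transition can be identified with the merging of the two roots of a quadratic equation.

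\begin{theorem}\label{th4}
Assume \eqref{A3} with $K$ bounded, and set $K(0):=K(0^+)$ and $\lambda:=\int K$. Shift the profile so that $\phi-s$ is odd, and let $\kappa(\Delta):=\int K\,d\mu$, where $\mu$ is the measure $-\phi'$. Then $\phi$ is convex in $(0,\infty)$, the function $\kappa$ is strictly increasing, and $\kappa(\Delta^*)=\lambda^2/4$. For $\Delta\le\Delta^*$, the profile is of class $C^1(\R)$ and
$$\max_\R|\phi'|=\tfrac12\Big(\lambda-\sqrt{\lambda^2-4\kappa(\Delta)}\Big).$$
In particular, the maximal slope of the critical profile is $\lambda/2$, whatever the shape of $K$.
\end{theorem}

The value $\sqrt2$ of \cite{KN} follows at once, see Remark \ref{remKN}. Section \ref{s2} contains a Kato type inequality. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s3}, and Theorems \ref{th3} and \ref{th4} in Section \ref{s4}.

\section{Some preliminaries: a Kato type inequality}\label{s2}

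Define
$$\Phi(z):=\int_{y>z}(y-z)\,\nu(dy)\ \text{ for }z>0,\qquad\Phi(z):=\int_{y<z}(z-y)\,\nu(dy)\ \text{ for }z<0.$$
By \eqref{A1}, $\Phi$ is nonnegative and locally integrable. On each half-line it decreases to $0$ as $|z|\to\infty$, and $\Phi(0^\pm)=m_\pm$. Taylor's formula gives $\cL\psi=\Phi*\psi''$ for $\psi\in C_c^\infty(\R)$. Hence, for a bounded nonincreasing function $\phi$,
\begin{equation}\label{LPhi}
\cL\phi=-(\Phi*\mu)'\ \text{ in }\mathcal D'(\R),\qquad\mu:=-\phi'.
\end{equation}
Since $\Phi*\psi$ is continuous and vanishes at infinity for every $\psi\in C_c^\infty(\R)$, so does $(\Phi*\mu)*\psi$.

Fix an even function $\chi\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$ and equal to $1$ near $0$, and set $\chi_R:=\chi(\cdot/R)$. The adjoint $\cL^*$ is obtained by reflecting $\nu$. By dominated convergence,
\begin{equation}\label{cut}
\|\cL^*\chi_R\|_{L^1}\le C\int\min\Big(\frac{y^2}R,|y|\Big)\,\nu(dy)\to0\quad\text{as }R\to\infty.
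\end{equation}
Also, if $g$ is bounded and has limits at $\pm\infty$, then $\int g\chi_R'\to g(-\infty)-g(+\infty)$.

For $A,B\in\R$, let $d(A,B):=|A|+|B|-|A+B|$. This Lipschitz function equals $2\min(|A|,|B|)$ if $AB<0$, and vanishes otherwise. We set
$$D[z](x):=\int d\big(z(x),z(x-y)\big)\,\nu(dy)\in[0,\infty].$$
The next lemma is Kruzhkov's doubling of variables \cite{Kr}, in the nonlocal form of \cite{Al,CJ}, with the dissipation retained.

\begin{lemma}\label{kato}
If $u$ and $v$ are entropy solutions, then, in the sense of distributions,
$$\partial_t|u-v|+\partial_xq(u,v)+D[u-v]\le\cL|u-v|.$$
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty((0,\infty)\times\R)$, and let $\eta_\eps=\eta_\eps(t-t',x-x')$ be a mollifier. Test \eqref{ent} against $\psi(t,x)\eta_\eps$, once for $u(t,x)$ with $k=v(t',x')$ and once for $v(t',x')$ with $k=u(t,x)$. Integrate in the remaining variables and add.

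Write $Z_y:=u(t,x-y)-v(t',x'-y)$ and $Z:=Z_0$. The terms containing $\cJ_r$ combine into $\int_{|y|>r}\sgn(Z)(Z_y-Z)\,\nu(dy)$, and
$$\sgn(Z)(Z_y-Z)\le|Z_y|-|Z|-d(Z,Z_y).$$
The factor $\eta_\eps$ is invariant under a simultaneous shift of $x$ and $x'$. The terms containing $\cL_r$ are bounded by $C_\eps\int_{|y|\le r}y^2\nu(dy)$. Therefore
\begin{multline*}
\int\eta_\eps\Big[|Z|\big(\partial_t\psi+(\cL^*-\cL_r^*)\psi\big)+q(u,v)\,\partial_x\psi-\psi\int_{|y|>r}d(Z,Z_y)\,\nu(dy)\Big]dt\,dx\,dt'\,dx'\\
\ge-C_\eps\int_{|y|\le r}y^2\,\nu(dy).
\end{multline*}
Since $d\ge0$, we may restrict the integral of $d$ to $\{|y|>r_0\}$, for a fixed $r_0>r$. We then let $r\to0$, $\eps\to0$ and $r_0\to0$, in this order.
\end{proof}

\begin{corollary}\label{contr}
Let $u,v$ be entropy solutions and $z:=u-v$. If $z(0)\in L^1(\R)$, then
$$\|z(t)\|_{L^1}+\int_0^t\!\int_\R D[z(\tau)]\,dx\,d\tau\le\|z(0)\|_{L^1},\qquad\int_\R z(t)=\int_\R z(0).$$
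Moreover $\|z(t)^+\|_{L^1}$ and $\|z(t)^-\|_{L^1}$ are nonincreasing in $t$.
\end{corollary}

\begin{proof}
Test the inequality of Lemma \ref{kato} against $\chi_R$ and integrate over $(0,t)$. The term containing $\cL^*\chi_R$ tends to $0$ by \eqref{cut}. The flux term is at most $C\int_0^t\min(1,\|z(\tau)\|_{L^1}/R)\,d\tau$. This first shows that $\|z(\tau)\|_{L^1}$ is locally bounded, and then that the flux term tends to $0$. The same cutoff in the weak formulation gives the conservation of $\int z$. Finally, $2z^\pm=|z|\pm z$.
\end{proof}

\section{Profiles for general fluxes and L\'evy measures}\label{s3}

In this section we work in the frame moving at speed $s$. This amounts to replacing $f$ by $-G$, and we look for stationary solutions.

\subsection{Construction of a profile}

We use a monotone scheme of Lax--Friedrichs type, see \cite{CM}, with a small relaxation term. The sign of this term after one integration will determine the end states of the limit.

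\begin{proposition}\label{exist}
Assume \eqref{A1}--\eqref{A2} and \eqref{ol}. There is a strictly decreasing profile $\phi$ of speed $s$ such that, with $\mu=-\phi'$,
\begin{equation}\label{int}
G(\phi)=\Phi*\mu\quad\text{a.e. in }\R.
\end{equation}
Under the assumptions of Theorem \ref{th2}(iii), it can be chosen $p$-Lipschitz, with $p:=\lambda_0/(2\gamma)$.
\end{proposition}

\begin{proof}
Outside the setting of Theorem \ref{th2}(iii), take $K_0=0$ and $p=1$. Let $\ell:=\Delta/(2p)$. Let $H$ be the continuous function equal to $u_-$ on $(-\infty,-\ell]$, equal to $u_+$ on $[\ell,\infty)$, and affine in between. Its slope there is $-p$.

\smallskip
\emph{Step 1: an approximate problem.} For $n\ge1$, define
$$\nu_n:=K_0\,dy+\mathbf 1_{|y|>1/n}(\nu-K_0\,dy),\qquad\omega_n:=\int y\,\nu_n(dy),\qquad C_n:=|\omega_n|+\max_{[u_+,u_-]}|G'|,$$
and $h=h_n:=1/(n(1+C_n))$. The measure $\nu_n$ has finite mass and finite first moment. The functions
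$$P_\pm(k):=\frac{C_nk\pm(G(k)+\omega_nk)}{2h}$$
are nondecreasing on $[u_+,u_-]$, and their sum is $C_nk/h$. With $\Lambda:=C_n/h+\nu_n(\R)+1/n$, set
$$\cS\phi:=\frac1\Lambda\Big(P_+(\phi(\cdot+h))+P_-(\phi(\cdot-h))+\nu_n*\phi+\frac Hn\Big).$$
Let $X$ be the set of nonincreasing functions $\phi:\R\to[u_+,u_-]$ with $\phi-H\in L^1$. It is complete for the $L^1$ distance, and $\cS(X)\subset X$. The monotonicity of $P_\pm$ gives
$$\Lambda\|\cS\phi-\cS\psi\|_{L^1}\le(\Lambda-1/n)\|\phi-\psi\|_{L^1}.$$
So $\cS$ has a unique fixed point $\phi_n\in X$, and
\begin{equation}\label{scheme}
\frac{\phi_n-H}n=\sum_\pm\big[P_\pm(\phi_n(\cdot\pm h))-P_\pm(\phi_n)\big]+\int\big(\phi_n(\cdot-y)-\phi_n\big)\,\nu_n(dy).
\end{equation}

In the setting of Theorem \ref{th2}(iii), let $\phi\in X$ be $p$-Lipschitz. Since $P_\pm'\ge0$ and $K_0*|\phi'|\le\|K_0\|_\infty\Delta$, we have almost everywhere
\begin{align*}
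-\Lambda(\cS\phi)'&\le p\Big(\frac{C_n}h+\frac{G'(\phi(\cdot+h))-G'(\phi(\cdot-h))}{2h}\Big)+(\nu_n(\R)-\lambda_0)p+\|K_0\|_\infty\Delta+\frac pn\\
&\le\Lambda p+\gamma p^2-\lambda_0p+\|K_0\|_\infty\Delta\le\Lambda p.
\end{align*}
The $p$-Lipschitz elements of $X$ thus form a closed invariant set containing $H$, and $\phi_n$ is $p$-Lipschitz. Quadratic inequalities of this kind also govern the gradient bounds of \cite{LT}.

\smallskip
\emph{Step 2: passage to the limit.} Let $\mu_n:=-\phi_n'$, let $\Phi_n$ be associated with $\nu_n$ as in Section \ref{s2}, and set $\rho_h:=\frac1{2h}\mathbf 1_{[-h,h]}$ and $\tau_h(x):=(h-|x|)^+$. By \eqref{LPhi}, the right-hand side of \eqref{scheme} is the derivative of
$$F_n:=\rho_h*G(\phi_n)-\Phi_n*\mu_n+e_n,\qquad e_n:=\omega_n(\rho_h*\phi_n-\phi_n)-\frac{C_n}{2h}\,\tau_h*\mu_n.$$
Here $\|e_n\|_{L^1}\le C_nh\Delta\le\Delta/n$, and $F_n$ vanishes at $\pm\infty$. Hence
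$$F_n(x)=\frac1n\int_{-\infty}^x(\phi_n-H)=-\frac1n\int_x^\infty(\phi_n-H).$$
We use the first expression for $x\le\ell$ and the second for $x\ge\ell$. Since $u_+\le\phi_n\le u_-$, we get
\begin{equation}\label{Fn}
F_n\le\frac{2\ell\Delta}n,\qquad|F_n'|\le\frac\Delta n.
\end{equation}

Now shift $\phi_n$, together with $H$ and $F_n$, so that $\phi_n\ge\bar u:=(u_-+u_+)/2$ on $(-\infty,0)$ and $\phi_n\le\bar u$ on $(0,\infty)$. Along a subsequence, $\phi_n$ converges a.e. to a nonincreasing function $\phi$ with the same normalization, and $\mu_n\to\mu:=-\phi'$ vaguely. We have $\|\Phi-\Phi_n\|_{L^1}\le\int_{|y|\le1/n}y^2\nu(dy)\to0$, and the convolution of $\Phi$ with a test function vanishes at infinity. Therefore $\Phi_n*\mu_n\to\Phi*\mu$ in $\mathcal D'(\R)$.

It follows that $F_n\to G(\phi)-\Phi*\mu$ in $\mathcal D'(\R)$. By \eqref{Fn}, this limit is a constant $-c\le0$. Convolving with a test function and letting $x\to\pm\infty$, we obtain
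$$G(\phi(\pm\infty))+c=0.$$
Both terms are nonnegative, so both vanish. This gives \eqref{int}. By \eqref{ol} and the normalization, it also gives $\phi(\pm\infty)=u_\pm$.

\smallskip
\emph{Step 3: strict monotonicity.} Let $I$ be an open interval with $\mu(I)=0$. By \eqref{int}, $\Phi*\mu$ is constant in $I$. So, for $0\le\psi\in C_c^\infty(I)$,
$$0=\int(\Phi*\mu)\,\psi''=\int\cL^*\psi\,d\mu=\iint\psi(x+y)\,\nu(dy)\,\mu(dx).$$
Hence $\supp\mu+\supp\nu\subset\supp\mu$. A closed subsemigroup of $\R$ with elements of both signs is a group. By \eqref{A2}, the closed semigroup generated by $\supp\nu$ is therefore $\R$. Thus $\supp\mu=\R$, and $\phi$ is strictly decreasing.

\smallskip
\emph{Step 4: entropy inequalities.} For $k\notin(u_+,u_-)$, \eqref{ent} reduces to the weak formulation, which follows from \eqref{LPhi} and \eqref{int}. Let $k\in(u_+,u_-)$, $r>1/n$ and $z_n:=\phi_n-k$. For any nondecreasing function $P$,
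$$\sgn(A-k)\big(P(B)-P(A)\big)\le|P(B)-P(k)|-|P(A)-P(k)|.$$
Multiply \eqref{scheme} by $\sgn z_n$ and apply this inequality to $P_\pm$ and to the identity. We obtain
\begin{multline*}
-\frac\Delta n\le\Big(\rho_h*\big(\omega_n|z_n|-q(\phi_n,k)\big)\Big)'+\frac{C_n}{2h}\big(\tau_h*|z_n|\big)''\\
+\int_{|y|\le r}\big(|z_n|(\cdot-y)-|z_n|\big)\,\nu_n(dy)+\sgn(z_n)\,\cJ_r\phi_n.
\end{multline*}
Against a test function, the second term on the right is $O(C_nh)$, and so is the error made by removing $\rho_h$ from the term containing $\omega_n$. Since $\omega_n=\beta_r+\int_{|y|\le r}y\,\nu_n(dy)$, that term and the integral over $\{|y|\le r\}$ together converge to $(\cL_r+\beta_r\partial_x)|\phi-k|$. By Step 3, $\sgn z_n\to\sgn(\phi-k)$ a.e. We obtain \eqref{ent} in the limit.
\end{proof}

\subsection{Uniqueness and stability: proof of Theorem \ref{th1}}

Both properties rest on the following lemma. When \eqref{ol} holds, $\phi$ denotes the profile of Proposition \ref{exist}, and $\phi_\xi:=\phi(\cdot+\xi)$.

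\begin{lemma}\label{rigid}
Let $U\in L^\infty(\R)$ be such that both $\{U<u_-\}$ and $\{U>u_+\}$ have positive measure. If $D[U-\phi_\xi]=0$ a.e. for almost every $\xi\in\R$, then $U$ is a shift of $\phi$.
\end{lemma}

\begin{proof}
For each $x$, there is at most one $\xi$ with $U(x)=\phi_\xi(x)$. By Fubini's theorem, for almost every $\xi$ we have $U\ne\phi_\xi$ a.e. For such a $\xi$, the condition $D[U-\phi_\xi]=0$ says that $\nu$-almost every $y$ is a period of $\sgn(U-\phi_\xi)$. The periods of an element of $L^1_{loc}$ form a closed group, which is $\R$ by \eqref{A2}. So this sign is constant.

The closed sets $\{\xi\,|\,U\ge\phi_\xi\text{ a.e.}\}$ and $\{\xi\,|\,U\le\phi_\xi\text{ a.e.}\}$ therefore cover $\R$. Neither is equal to $\R$, by the assumption on $U$. Since $\R$ is connected, they intersect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Speed and necessity of \eqref{ol}.} Let $U$ be any profile. Testing its weak formulation against $\chi_R$ and using \eqref{cut}, we see that its speed is $s$. Let $k\in(u_+,u_-)$ and $z:=U-k$. We have $\sgn(z)\cJ_rz=\cJ_r|z|-E_r$, where
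$$E_r(x):=\int_{|y|>r}\big(|z(x-y)|-\sgn(z(x))\,z(x-y)\big)\,\nu(dy)\ge0.$$
Testing \eqref{ent} against $\chi_R$ gives $\int E_r\le q(u_-,k)-q(u_+,k)=2G(k)$. Suppose that $G(k)\le0$. Then $E_r=0$ a.e. for all $r$. By \eqref{A2}, there is $y>0$ such that $z(x-y)>0$ implies $z(x)>0$, for almost every $x$. Since $z>0$ near $-\infty$, we get $z>0$ a.e. This contradicts $z(+\infty)<0$. Hence \eqref{ol} is necessary, and it is sufficient by Proposition \ref{exist}.

\smallskip
\emph{Uniqueness.} For each $\xi$, the function $q(U,\phi_\xi)$ vanishes at $\pm\infty$. Testing the inequality of Lemma \ref{kato} against $\chi_R$ gives $\int D[U-\phi_\xi]=0$. Lemma \ref{rigid} concludes.

\smallskip
\emph{Stability.} We follow the compactness method of Osher and Ralston \cite{OR}. For $A>0$,
$$|u(t)-\phi|\le(\phi_{-A}-\phi_A)+(u(t)-\phi_{-A})^++(\phi_A-u(t))^+.$$
The first term is integrable and independent of $t$. By Corollary \ref{contr}, the $L^1$ norms of the last two terms are at most their initial values. These tend to $0$ as $A\to\infty$ by dominated convergence, because $u_+\le u_0\le u_-$. Corollary \ref{contr} also gives
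$$\|u(t,\cdot+y)-u(t)\|_{L^1}\le\|u_0(\cdot+y)-u_0\|_{L^1}\to0\quad\text{as }y\to0.$$
So $\{u(t)-\phi\}_{t\ge0}$ is relatively compact in $L^1(\R)$. Next,
$$\int_0^\infty\Big(\iint e^{-|\xi|}D[u(t)-\phi_\xi]\,dx\,d\xi\Big)dt\le\int e^{-|\xi|}\big(\|u_0-\phi\|_{L^1}+\Delta|\xi|\big)\,d\xi<\infty.$$
We can thus choose $t_n\to\infty$ such that the inner integral tends to $0$ and $u(t_n)-\phi\to U-\phi$, in $L^1$ and a.e., for some $U$. By Fatou's lemma, $U$ satisfies the assumptions of Lemma \ref{rigid}. Hence $U=\phi_{\xi_0}$ for some $\xi_0$. The norm $\|u(t)-\phi_{\xi_0}\|_{L^1}$ is nonincreasing, so it tends to $0$. The conservation of mass identifies $\xi_0$.
\end{proof}

\subsection{Subshocks: proof of Theorem \ref{th2}}

By uniqueness, $\phi$ satisfies \eqref{int}, and part (iii) follows from Proposition \ref{exist}.

If $\mu$ has an atom at $x_0$, then $G(\phi)\ge\mu(\{x_0\})\,\Phi(\cdot-x_0)$ a.e. So $\Phi$ is bounded, that is, $m<\infty$. This proves (i).

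If $m<\infty$ and $\phi$ is continuous, then \eqref{int} gives, for almost every $x$,
$$G(\phi(x))\le m_+\,\mu((-\infty,x))+m_-\,\mu((x,\infty))=m_+(u_--\phi(x))+m_-(\phi(x)-u_+).$$
By continuity this holds for all $x$. Since $\phi$ takes every value in $(u_+,u_-)$, part (ii) follows.\hfill$\Box$

\section{The critical amplitude for the Burgers flux}\label{s4}

We now assume \eqref{A3}. Subtracting $s$ from $u$ in the moving frame, we may take $u_\pm=\mp a$, with $a:=\Delta/2$. The function $-\phi(-\cdot)$ is also a profile. By uniqueness, a shift of $\phi$ is therefore odd. We choose this shift and set
$$w_a:=-\phi,\qquad b(a):=w_a(0^+).$$
The function $w_a$ is odd and strictly increasing, $w_a(\infty)=a$, and it solves
\begin{equation}\label{weq}
(w^2/2)'+\cL w=0\quad\text{in }\mathcal D'(\R).
\end{equation}

For a function $v$ of bounded variation, $\cL v(x)=\int(v(x-y)-v(x))K(y)\,dy$, and this integral converges absolutely in $L^1(\R)$ because $m<\infty$. Let $w$ be any bounded, odd, nondecreasing solution of \eqref{weq}. Then $w^2$ is absolutely continuous. On $(0,\infty)$, the monotone function $w=\sqrt{w^2}$ is thus continuous, and locally absolutely continuous where it is positive. Hence $w\in\cZ$, and $ww'+\cL w=0$ a.e. in $(0,\infty)$. In particular, the only possible jump of the profile is at the origin, and $j(2a)=2b(a)$.

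\subsection{A comparison principle on the half-line}

For $x,y>0$, set
$$T(x):=\int_x^\infty K,\qquad K_o(x,y):=K(x-y)-K(x+y).$$
Then $\int_0^\infty T=m/2$. The kernel $K_o$ is symmetric, and it is nonnegative by \eqref{A3}. If $v$ is odd and of bounded variation, then for almost every $x>0$,
$$\cL v(x)=\int_0^\infty\big(v(y)-v(x)\big)K_o(x,y)\,dy-2T(x)v(x).$$
Consequently, for every bounded measurable $\zeta$,
\begin{equation}\label{green}
-\int_0^\infty\zeta\,\cL v=\frac12\int_0^\infty\!\!\int_0^\infty\big(\zeta(x)-\zeta(y)\big)\big(v(x)-v(y)\big)K_o(x,y)\,dx\,dy+2\int_0^\infty T\zeta v,
\end{equation}
and all these integrals converge absolutely.

We call $z\in\cZ$ a subsolution if $zz'+\cL z\ge0$ a.e. in $(0,\infty)$, and a supersolution if the opposite inequality holds. No condition at the origin is needed in the next lemma, because the boundary term there has the right sign.

\begin{lemma}\label{comp}
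Let $z_1$ be a subsolution and $z_2$ a supersolution, with $z_1(\infty)\le z_2(\infty)$. Then $z_1\le z_2$ in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $v:=z_1-z_2$ and $E:=\{x>0\,|\,v(x)>0\}$. Since $z_1,z_2\ge0$ in $(0,\infty)$, the open set $E$ is also the set where $z_1^2>z_2^2$. Therefore
$$-\int_E\cL v\le\frac12\int_E(z_1^2-z_2^2)'=\frac12\Big[(z_1^2-z_2^2)^+\Big]_{0^+}^{\infty}\le0.$$
With $\zeta=\mathbf 1_E$, both integrands on the right-hand side of \eqref{green} are nonnegative. So both vanish a.e.

Let $R_K:=\sup(\supp K)\in(0,\infty]$. Since $T>0$ in $(0,R_K)$, we get $E\cap(0,R_K)=\emptyset$. This ends the proof if $R_K=\infty$. Otherwise, suppose that $E\cap(0,iR_K)=\emptyset$ for some integer $i\ge1$. For $x\in(iR_K,(i+1)R_K)$ and $y\in(x-R_K,iR_K)$, we have $K_o(x,y)=K(x-y)>0$. The vanishing of the double integral then forces $E\cap(0,(i+1)R_K)=\emptyset$. By induction, $E$ is empty.
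\end{proof}

\subsection{Existence and size of the threshold: proof of Theorem \ref{th3}}

\emph{Step 1: monotonicity and continuity of the jump.} For $\theta>1$, the function $\theta w_a$ is a subsolution, since $w_aw_a'\ge0$ in $(0,\infty)$. Lemma \ref{comp} gives
\begin{equation}\label{mono}
w_{\theta a}\ge\theta w_a\quad\text{in }(0,\infty).
\end{equation}
So $b(a)/a$ is nondecreasing. Taking $\zeta=1$ in \eqref{green} gives
\begin{equation}\label{ab}
a^2-b(a)^2=4\int_0^\infty Tw_a.
\end{equation}
The right-hand side increases with $a$. Hence $0\le b(a')^2-b(a)^2\le a'^2-a^2$ for $a'>a$, and $b$ is continuous.

\smallskip
\emph{Step 2: the upper bound.} We divide the equation by the solution, as in \cite{BO}. Write $w=w_a$ and take $\zeta=1/(w+\eps)$ in \eqref{green}:
$$\int_0^\infty\frac{ww'}{w+\eps}=2\int_0^\infty\frac{Tw}{w+\eps}-\frac12\int_0^\infty\!\!\int_0^\infty\frac{(w(x)-w(y))^2}{(w(x)+\eps)(w(y)+\eps)}\,K_o(x,y)\,dx\,dy.$$
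The double integral is positive and increases as $\eps$ decreases. Letting $\eps\to0$, we get
\begin{equation}\label{up}
a-b(a)<m.
\end{equation}
On the other hand, \eqref{ab} gives $a^2-b(a)^2\ge2m\,b(a)$. With \eqref{up}, this shows that $a-b(a)\to m$ as $a\to\infty$.

\smallskip
\emph{Step 3: an explicit supersolution.} Let $M(x):=\int_0^xT(|y|)\,dy$. Then $M\in\cZ$, $M(0)=0$ and $M(\infty)=m/2$. For $x>0$, Fubini's theorem gives
\begin{align*}
\cL M(x)&=\int_0^\infty T(t)\big(M'(x+t)-M'(x-t)\big)\,dt\\
&=\int_0^\infty T(t)T(x+t)\,dt-\int_0^xT(t)T(x-t)\,dt-\int_x^\infty T(t)T(t-x)\,dt.
\end{align*}
The first and last integrals cancel. Hence $cM$, with $c>0$, is a supersolution as soon as
\begin{equation}\label{ck}
c\,T(x)M(x)\le\int_0^xT(t)T(x-t)\,dt\quad\text{for all }x>0.
\end{equation}
In that case, Lemma \ref{comp} gives $w_a\le cM$, and thus $b(a)=0$, for every $a\le cm/2$. Since $T$ is nonincreasing, \eqref{ck} always holds with $c=1$.

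By Steps 1 to 3, the set $\{a>0\,|\,b(a)=0\}$ is an interval $(0,a^*]$, with $m/2\le a^*<m$. We set $\Delta^*:=2a^*$.

\smallskip
\emph{Step 4: optimality of the constant $2$.} For $\alpha\in(0,1)$, take
$$K(y)=\big(\alpha|y|^{-1-\alpha}+|y|^{-\alpha}\big)e^{-|y|},\qquad\text{so that}\quad T(x)=x^{-\alpha}e^{-x}.$$
This kernel satisfies \eqref{A3}. The right-hand side of \eqref{ck} equals $B(1-\alpha,1-\alpha)\,x^{1-2\alpha}e^{-x}$, where $B$ is the Beta function. Moreover $M(x)\le x^{1-\alpha}/(1-\alpha)$. So \eqref{ck} holds with $c=(1-\alpha)B(1-\alpha,1-\alpha)$, and
$$\frac{\Delta^*}m\ge c=\frac{2\,\Gamma(2-\alpha)^2}{\Gamma(3-2\alpha)}\to2\quad\text{as }\alpha\to1.$$

\smallskip
\emph{Step 5: the formulas \eqref{minmax}.} Let $z\in\cZ$ with $a:=z(\infty)>0$. If $z$ is a supersolution with $z(0^+)=0$, then $w_a\le z$, so $a\le a^*$. Equality holds for $z=w_{a^*}$. If $z$ is a subsolution with $z(0^+)>0$, then $w_a\ge z$, so $a>a^*$. Every $w_a$ with $a>a^*$ is such a subsolution.\hfill$\Box$

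\subsection{The case of a bounded kernel: proof of Theorem \ref{th4}}

Write $w=w_a$, $b=b(a)$ and $g:=K*w$. The function $g$ is odd and Lipschitz, and $g(x)=\int_0^\infty K_o(x,y)w(y)\,dy\ge0$ for $x>0$. Since $w>0$ in $(0,\infty)$, $w$ is of class $C^1$ there and
\begin{equation}\label{ode}
ww'=\lambda w-g\quad\text{in }(0,\infty).
\end{equation}

We shall use the following fact twice. If $z\in\cZ$ is concave in $(0,\infty)$, then $K*z$ is concave in $[0,\infty)$. Indeed, $z'$ is a mixture of a Dirac mass at $0$ and of indicator functions of centered intervals, and $K$ is a mixture of such indicator functions. Hence $K*z'$ is nonincreasing in $(0,\infty)$.

\smallskip
\emph{Step 1: $w$ is concave in $(0,\infty)$.} We use the envelope method of \cite{ALL}. View $w$ as a continuous function on $[0,\infty)$, with value $b$ at $0$, and let $\hat w$ be its least concave majorant. It is continuous and nondecreasing, with $\hat w(0)=b$ and $\hat w(\infty)=a$. Its odd extension belongs to $\cZ$. The function $\hat g:=K*\hat w$ is concave in $[0,\infty)$, and $\hat g\ge g$ there because $K_o\ge0$. We claim that $\hat w$ is a subsolution.

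Let $x>0$ be a point where $\hat w$ is differentiable, and let $p:=\hat w'(x)$. If $\hat w(x)=w(x)$, then $p=w'(x)$, and \eqref{ode} gives $p\,\hat w(x)\ge\lambda\hat w(x)-\hat g(x)$.

Otherwise, $x$ lies in a component $(x_1,x_2)$ of $\{\hat w>w\}$, on which $\hat w$ is affine with slope $p$. We have $x_2<\infty$, for otherwise $\hat w=a$ on $[x_1,\infty)$ and $w(x_1)=a$, which is impossible. The line extending $\hat w|_{(x_1,x_2)}$ lies above $w$ and touches it at $x_1$ and $x_2$. Therefore
$$p\,w(x_i)\ge\lambda w(x_i)-g(x_i),\qquad i=1,2.$$
Indeed, if $x_i>0$, then $w'(x_i)=p$ and this is \eqref{ode}. If $x_1=0$ and $b=0$, both sides vanish. If $x_1=0$ and $b>0$, then $p\ge w'(0^+)=\lambda$ by \eqref{ode}. Writing $x=\theta x_1+(1-\theta)x_2$, we deduce that
$$p\,\hat w(x)\ge\lambda\hat w(x)-\theta\hat g(x_1)-(1-\theta)\hat g(x_2)\ge\lambda\hat w(x)-\hat g(x).$$
The claim is proved. Lemma \ref{comp} gives $\hat w\le w$, so $w$ is concave.

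It follows that $g$ is concave in $[0,\infty)$, with $g(0)=0$ and
$$g'(0^+)=2bK(0)+2\int_0^\infty Kw'=\kappa.$$
In particular, $g(x)\le\kappa x$ for $x>0$. Let $\sigma:=-dK$, a finite nonnegative measure on $(0,\infty)$. By Fubini's theorem,
\begin{equation}\label{kap}
\kappa=2\int_{(0,\infty)}w_a\,d\sigma>0.
\end{equation}
By \eqref{mono}, $\kappa$ is strictly increasing in $a$.

\smallskip
\emph{Step 2: $b=0$ if and only if $\kappa\le\lambda^2/4$.} Assume that $\kappa\le\lambda^2/4$, and let $p_->0$ be the smaller root of
\begin{equation}\label{quad}
p^2-\lambda p+\kappa=0.
\end{equation}
At any point $x>0$ where $w(x)>p_-x$, equation \eqref{ode} gives
$$w'(x)\ge\lambda-\frac{\kappa x}{w(x)}>\lambda-\frac{\kappa}{p_-}=p_-.$$
If the inequality $w(x)>p_-x$ held at one point, it would therefore persist for all larger $x$, and $w$ would be unbounded. Hence $w(x)\le p_-x$ for all $x>0$, and $b=0$.

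Conversely, assume that $b=0$. By concavity, $w'(x)$ and $w(x)/x$ have a common limit $p>0$ as $x\to0^+$, and $p\le\lambda$ by \eqref{ode}. Dividing \eqref{ode} by $x$ and letting $x\to0^+$ shows that $p$ solves \eqref{quad}. Thus $\kappa\le\lambda^2/4$. The first part of this step then gives $p\le p_-$, so $p=p_-$. Since $w$ is odd, and concave in $(0,\infty)$, it is of class $C^1(\R)$ and $\max w'=p_-$.

\smallskip
\emph{Step 3: the critical profile.} By Step 2, $\kappa\le\lambda^2/4$ for $a=a^*$, and $\kappa>\lambda^2/4$ for $a>a^*$. As $a\downarrow a^*$, the functions $w_a$ decrease in $(0,\infty)$ to a function $W$ with $w_{a^*}\le W\le a^*$. The odd extension of $W$ is a nondecreasing solution of \eqref{weq}, with limit $a^*$ at $+\infty$. By Lemma \ref{comp}, $W=w_{a^*}$ a.e. This holds everywhere in $(0,\infty)$, because $W$ is monotone and $w_{a^*}$ is continuous there. Passing to the limit in \eqref{kap}, we obtain $\kappa(\Delta^*)=\lambda^2/4$.\hfill$\Box$

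\begin{remark}\label{remKN}
For $K(y)=\frac12e^{-|y|}$, we have $\lambda=m=1$, $T=K$ and $\sigma=K\,dy$ on $(0,\infty)$. Then \eqref{ab} and \eqref{kap} give $\kappa=(a^2-b^2)/2$. At the threshold, $b=0$ and $\kappa=1/4$. Hence $\Delta^*=\sqrt2$, in agreement with \cite{KN}.
\end{remark}

\begin{remark}
The monotonicity of $K$ is essential to the proof of Lemma \ref{comp}. For an even kernel which is not monotone on $(0,\infty)$, Theorem \ref{th2} still gives continuous profiles for small $\Delta$ and subshocks for $\Delta>4m$. We do not know whether the transition then happens at a single amplitude. We also do not claim that the lower bound $\Delta^*\ge m$ is optimal, nor do we treat the stability problem for data that leave $[u_+,u_-]$.
\end{remark}

\end{document}
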